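\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Global stability of molecular Bose-Einstein condensation in the pairing theory of a resonant Bose gas at finite temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molecular Bose-Einstein condensation (BEC) near a Feshbach resonance is analyzed in the self-consistent pairing theory without assuming a uniform state. We prove that every minimizer of the mean-field grand potential is uniform, at all positive temperatures and all chemical potentials. The proof rests on a local-density lower bound for inhomogeneous Bogoliubov Hamiltonians, and it covers resonances of any width. For a wide resonance the compressibility is obtained explicitly. With the usual Hartree-Fock energy $gn^2$ and a positive scattering length, it obeys the optimal bounds $g<\partial\mu/\partial n<2g$, and the molecular BEC is the global minimum among paired states wherever it exists. This stability holds at all temperatures if and only if the Hartree-Fock coefficient is at least $g/2$. A coherent mixture of atomic and molecular condensates is never a local minimum. When such mixtures are admitted, the molecular BEC is metastable.
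\end{abstract}

\maketitle

\section{Introduction}

A Feshbach resonance allows bosonic atoms to be converted into diatomic molecules \cite{Chin10}. Inelastic collisions long prevented these molecules from condensing, but a molecular condensate has now been made from cesium atoms \cite{Zhang21}, and its coherent reaction dynamics has been observed \cite{Zhang23}. These experiments have renewed the question of when a condensate of boson pairs is stable.

Pair condensation of bosons has a long theoretical history \cite{Evans69,NSJ82}, and a transition between molecular and atomic condensates was predicted near a resonance \cite{Radzihovsky04,Romans04}. Mechanical collapse competes with these phases \cite{Mueller00,Jeon02,Basu08}. For a wide resonance, Yin \cite{Yin08} determined the mean-field phase diagram at zero temperature and asked whether more exotic states lie beyond it. Yu and Yin \cite{YuYin} extended the theory to finite temperatures. From numerical isotherms they concluded that the molecular BEC is stable for scattering length $a_s>0$ and unstable for $a_s<0$, and that the coherent atom-molecule mixture collapses outside a reentrant region. Koetsier {\it et al.} \cite{Koetsier09} included pairing fluctuations and found an instability caused by attraction between molecules. Recently Wang {\it et al.} \cite{Wang25} computed zero-temperature stability diagrams of a two-channel model.

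In these studies the state is taken to be uniform, and stability is judged from its compressibility or its small oscillations. Such tests cannot exclude a density wave, a lattice of droplets, or a distant uniform state of lower free energy. Rigorous treatments of boson pairing also build in uniformity, either through the Hamiltonian \cite{Pule07} or through the trial states \cite{NRS18}. For fermions, translation invariance has been proved in the generalized Hartree-Fock theory of the attractive Hubbard model \cite{BLS94} and in certain cases of BCS theory \cite{DGHL18}. We know of no corresponding result for paired bosons.

In this paper the mean-field problem is solved without restricting the spatial form of the state. We first bound the free energy of an inhomogeneous Bogoliubov Hamiltonian from below, and deduce that all minimizers are uniform. We then obtain the compressibility for a wide resonance, its optimal bounds, and the equilibrium phase diagram for any strength of the Hartree-Fock repulsion. Finally we show that every coherent mixture is unstable, including the reentrant ones. All results are analytic statements about the mean-field functional, whose limitations are discussed at the end.

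\section{Unrestricted mean-field theory of the molecular-BEC state}

\subsection{Mean-field functional}

We use units with $\hbar=2m=k_{\rm B}=1$, so that $g=4\pi\hbar^2a_s/m=8\pi a_s$, and we take $T>0$. The contact interaction is regularized on a periodic cubic lattice with spacing $b$ and volume $V$. A spatial integral means $b^3\sum_x$. The kinetic energy $K$ has a nearest-neighbor one-body matrix $\epsilon$ with eigenvalues $\epsilon_k=2b^{-2}\sum_i(1-\cos k_ib)$.

Let $\rho$ be any density matrix with finite mean particle number, with entropy $S$, density $n_x=\langle\psi_x^\dag\psi_x\rangle$ and pair amplitude $\kappa_x=\langle\psi_x\psi_x\rangle$. Let $\Delta_x$ be any complex field. The mean-field grand potential is
\begin{align}\label{F}
\mathcal F[\rho,\Delta]=\langle K\rangle-TS+\int\left[hn^2-\mu n+{\rm Re}(\Delta^*\kappa)+U(|\Delta|)+c|\nabla\Delta|^2\right],
\end{align}
where $U(\Delta)=u_0\Delta^2/2+u_1\Delta^4/4$. We assume
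\begin{align}\label{assume}
h>0,\qquad 2hu_0>1,\qquad u_1\ge0,\qquad c\ge0 .
\end{align}

The single-channel model of a wide resonance has $u_1=c=0$ and
\begin{align}\label{u0}
u_0=\int_{\rm BZ}\frac{{\rm d}^3k}{(2\pi)^3}\frac1{2\epsilon_k}-\frac1g .
\end{align}
Eliminating $\Delta$ then gives the pairing energy $-|\kappa|^2/2u_0$, so $-1/u_0$ is the bare coupling. Since $u_0$ grows like $1/b$, the condition $2hu_0>1$ holds for small $b$. The theory of Ref.~\cite{YuYin} has the Hartree-Fock coefficient $h=g$, but we leave $h$ free.

Equation (\ref{F}) also describes a two-channel model of any width in which the background interaction of the atoms enters through $h$. There $\Delta$ is proportional to the closed-channel condensate, and $u_0$ to the bare detuning minus $2\mu$. The terms with $c$ and $u_1$ are the kinetic energy and the repulsion of the molecules.

For a real field $\nu_x>|\Delta_x|$, define
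\begin{align}
H[\nu,\Delta]=K+\int\left[\nu\psi^\dag\psi+\tfrac12(\Delta\psi^\dag\psi^\dag+\Delta^*\psi\psi)\right]
\end{align}
and $\Omega[\nu,\Delta]=-T\ln{\rm Tr}\,e^{-H/T}$. We use the identity
$$hn^2-\mu n=\nu n-\frac{(\nu+\mu)^2}{4h}+h\left(n-\frac{\nu+\mu}{2h}\right)^2$$
and the Gibbs principle $\langle H\rangle-TS\ge\Omega$. For every such $\nu$ they give
\begin{align}\label{Gibbs}
\mathcal F[\rho,\Delta]\ge\Omega[\nu,\Delta]+\int\left[U(|\Delta|)-\frac{(\nu+\mu)^2}{4h}\right].
\end{align}
Equality holds exactly when $\rho$ is the Gibbs state of $H$, $\nu=2hn-\mu$, and $c\nabla\Delta=0$.

For uniform fields $\nu>\Delta\ge0$, put $\xi_k=\epsilon_k+\nu$ and $E_k=\sqrt{\xi_k^2-\Delta^2}$. Then $\Omega=Vw(\nu,\Delta)$, where
\begin{align}
w=\frac1V\sum_{\bf k}\left[\frac{E_k-\xi_k}2+T\ln(1-e^{-E_k/T})\right].
\end{align}
Its derivatives are $\partial_\nu w=N$ and $\partial_\Delta w=-\Delta I$, with
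\begin{align}\label{NI}
N=\frac1V\sum_{\bf k}\left(\xi_kC_k-\frac12\right),\qquad I=\frac1V\sum_{\bf k}C_k,\qquad C_k=\frac{\coth(E_k/2T)}{2E_k}.
\end{align}
Both $N$ and $I$ increase with $\Delta$. As $\nu$ runs from $\Delta$ to $\infty$, both decrease strictly from $\infty$ to $0$, the divergence coming from ${\bf k}=0$.

\subsection{Local-density bound}

The freedom in Eq.~(\ref{Gibbs}) is used by tying $\nu_x$ to $|\Delta_x|$. Let $\nu(s)>s$ be a function on $s\ge0$ such that
\begin{align}\label{slope}
0\le\nu(s')-\nu(s)\le s'-s\qquad(s'>s).
\end{align}
We show that {\it for every complex field $\Delta_x$, the choice $\nu_x=\nu(|\Delta_x|)$ gives
\begin{align}\label{LDA}
\Omega[\nu,\Delta]\ge\int w(\nu_x,|\Delta_x|),
\end{align}
with equality only if $\Delta_x$ is constant.} Without pairing, local-density bounds follow from the Golden-Thompson inequality \cite{GT}. Here a different argument is used, in two steps.

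The first step removes the phase of $\Delta$, as in the diamagnetic inequality for bosons \cite{Simon76}. Restrict $H$ to states with at most $M$ atoms, and expand ${\rm Tr}\,e^{-H/T}$ in the part of $H$ that is off-diagonal in the site occupation numbers. If $\Delta$ is replaced by $-|\Delta|$, all off-diagonal elements become nonpositive, and each term of the expansion is replaced by its modulus. The truncated traces converge as $M\to\infty$ by the min-max principle. Hence
\begin{align}\label{dia}
\Omega[\nu,\Delta]\ge\Omega[\nu,-|\Delta|]=\Omega[\nu,|\Delta|],
\end{align}
where the equality follows from $\psi\to i\psi$.

Suppose that $\Delta$ is nonzero on two neighboring sites and has a phase difference $\theta\ne0$ between them. The terms in which a pair is created on one site, hops, and is destroyed on the other are then reduced by the factor $\cos\theta$, independently of $M$. In that case Eq.~(\ref{dia}) is strict.

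In the second step we take $\Delta_x\ge0$. With $\psi_x=(Q_x+iP_x)/\sqrt{2b^3}$,
\begin{align}
H=\tfrac12Q\cdot XQ+\tfrac12P\cdot YP-\tfrac12{\rm tr}(\epsilon+\nu),
\end{align}
where $X=\epsilon+\nu+\Delta$ and $Y=\epsilon+\nu-\Delta$ are positive matrices. These are oscillators with mass matrix $Y^{-1}$ and stiffness $X$. Whether or not $X$ and $Y$ commute,
\begin{align}\label{cov}
\langle Q_x^2\rangle=T\sum_j\left[(X+\omega_j^2Y^{-1})^{-1}\right]_{xx},\qquad
\langle P_x^2\rangle=T\sum_j\left[(Y+\omega_j^2X^{-1})^{-1}\right]_{xx},
\end{align}
where $\omega_j=2\pi Tj$ and $j$ runs over all integers.

We now switch on the field level by level. Let $\Omega(s)$ belong to the fields $\Delta_x^s=\min(\Delta_x,s)$ and $\nu(\Delta^s_x)$. This function is absolutely continuous, and for almost every $s$,
\begin{align}\label{flow}
\frac{{\rm d}\Omega}{{\rm d}s}=\frac12\sum_{x:\,\Delta_x>s}\left[(1+\nu')\langle Q_x^2\rangle-(1-\nu')\langle P_x^2\rangle-\nu'\right],
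\end{align}
with $\nu'=\nu'(s)\in[0,1]$.

Let $\bar X$ and $\bar Y$ be the matrices for the uniform fields $(\nu(s),s)$. By Eq.~(\ref{slope}), $\nu(s)+s$ increases and $\nu(s)-s$ does not. Since $\Delta^s_x\le s$, it follows that
$$X\le\bar X,\qquad Y\ge\bar Y .$$
Inversion reverses the order of positive matrices. By Eq.~(\ref{cov}), $\langle Q_x^2\rangle$ is therefore at least its uniform value, and $\langle P_x^2\rangle$ is at most its uniform value. Each site in Eq.~(\ref{flow}) thus contributes at least $b^3\,{\rm d}w(\nu(s),s)/{\rm d}s$. At $s=0$ the fields are uniform, and integration over $s$ gives Eq.~(\ref{LDA}).

If $\min\Delta<s<\max\Delta$, then $\bar X-X$ is a nonzero, nonnegative diagonal matrix. All entries of $X^{-1}$ and $\bar X^{-1}$ are positive, as their hopping expansions show. The same is then true of $X^{-1}-\bar X^{-1}=X^{-1}(\bar X-X)\bar X^{-1}$, so the $j=0$ term makes the inequality strict. Equality therefore requires a constant modulus and, by the first step, a constant phase.

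\subsection{Absence of nonuniform equilibrium states}

Define
\begin{align}
\Phi(\nu,\Delta)=w(\nu,\Delta)+U(\Delta)-\frac{(\nu+\mu)^2}{4h},\qquad \phi(\Delta)=\max_{\nu>\Delta}\Phi(\nu,\Delta).
\end{align}
For any function obeying Eq.~(\ref{slope}), Eqs.~(\ref{Gibbs}) and (\ref{LDA}) give
\begin{align}\label{local}
\mathcal F[\rho,\Delta]\ge\int\Phi\big(\nu(|\Delta_x|),|\Delta_x|\big).
\end{align}
It remains to find such a function along which $\Phi$ never falls below $\min\phi$. The maximizer of $\Phi$ cannot simply be used, because its slope need not be below one.

Let $\nu_g(\Delta)$ be the unique root of the gap equation $I=u_0+u_1\Delta^2$. Let $\nu_n(\Delta)$ be the unique root of the density equation $2hN=\nu+\mu$. Both are real analytic and exceed $\Delta$. The derivatives
\begin{align}\label{signs}
\partial_\Delta\Phi=\Delta(u_0+u_1\Delta^2-I),\qquad \partial_\nu\Phi=N-\frac{\nu+\mu}{2h}
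\end{align}
have, for $\Delta>0$, the signs of $\nu-\nu_g$ and $\nu_n-\nu$, respectively. In particular $\phi=\Phi(\nu_n,\Delta)$. Three properties of these curves are needed.

First, $\nu_n$ is nondecreasing, because $N$ increases with $\Delta$ and decreases with $\nu$.

Second, let $C_k'={\rm d}C_k/{\rm d}E_k^2<0$. Differentiating the gap equation gives $\sum_{\bf k}|C_k'|(\xi_k\nu_g'-\Delta)\le0$. Hence $\nu_g'\le\Delta/\nu_g<1$.

Third, $C_k\ge1/2\xi_k$ and $\xi_k\ge\nu$, so on the curve $\nu=\nu_g$,
\begin{align}\label{apriori}
N=\frac1V\sum_{\bf k}\xi_k\left(C_k-\frac1{2\xi_k}\right)\ge\nu\left[u_0-\frac1V\sum_{\bf k}\frac1{2\xi_k}\right].
\end{align}
The last bracket increases with $\nu$ to the limit $u_0>1/2h$. Hence $\nu_g<\nu_n$ for all $\Delta$ above some $\Delta_{\max}$. There $\phi$ increases, so $\phi$ attains its minimum.

By analyticity the two curves meet at finitely many points. These points, together with $0$, divide the half-line into intervals with endpoints $s_-<s_+$. On each interval we set
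\begin{align}\label{path}
\nu(s)=\begin{cases}
\max\Big\{\nu_n(s_-),\ \max\limits_{s_-\le t\le s}\nu_g(t)\Big\}&\text{if }\nu_g<\nu_n\text{ in its interior},\\[2mm]
\min\limits_{s\le t\le s_+}\nu_g(t)&\text{if }\nu_g>\nu_n\text{ in its interior}.
\end{cases}
\end{align}
The unbounded interval is of the first kind. Since $\nu_n$ is nondecreasing, $\nu(s)$ always lies between $\nu_g(s)$ and $\nu_n(s)$. It therefore exceeds $s$ and is continuous at the meeting points. It is nondecreasing by construction, and $\nu_g'<1$ implies Eq.~(\ref{slope}).

On an interval of the first kind, both derivatives in Eq.~(\ref{signs}) are nonnegative along this curve, so $\Phi(\nu(s),s)\ge\phi(s_-)$. On an interval of the second kind both are nonpositive, so $\Phi(\nu(s),s)\ge\phi(s_+)$. Equation (\ref{local}) now gives $\mathcal F\ge V\min\phi$. Conversely, for uniform $\Delta$ the Gibbs state of $H[\nu_n(\Delta),\Delta]$ has $\mathcal F=V\phi(\Delta)$. Together with the equality conditions in Eqs.~(\ref{Gibbs}) and (\ref{LDA}), this proves our main result.

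{\it Under the conditions (\ref{assume}), for every $T>0$, every $\mu$ and every volume,
\begin{align}\label{main}
\frac1V\min_{\rho,\Delta}\mathcal F[\rho,\Delta]=\min_{\Delta\ge0}\ \max_{\nu>\Delta}\Phi(\nu,\Delta).
\end{align}
In every minimizer $\Delta_x$ is constant, and $\rho$ is the Gibbs state of a uniform Bogoliubov Hamiltonian.}

The right-hand side has the form that Pul\'e and Zagrebnov \cite{Pule07} derived for a Hamiltonian with pairing at zero total momentum only. Equation (\ref{main}) shows that pairs of nonzero momentum and modulations of the density, of any amplitude, cannot lower it.

\subsection{Zero-range limit}

We now specialize to the single-channel model, and let $V\to\infty$ and then $b\to0$. Thus $\epsilon_k=k^2$, and we write $\int_k$ for $\int{\rm d}^3k/(2\pi)^3$. By dominated convergence, $w+U$ tends to
\begin{align}
W(\nu,\Delta)=\int_k\left[\frac{E_k-\xi_k}2+\frac{\Delta^2}{4\epsilon_k}+T\ln(1-e^{-E_k/T})\right]-\frac{\Delta^2}{2g},
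\end{align}
uniformly on compact subsets of $\nu>\Delta\ge0$.

The limit can be taken inside Eq.~(\ref{main}). The bracket in Eq.~(\ref{apriori}) tends to $\sqrt\nu/8\pi-1/g$, so $\Delta_{\max}$ can be kept fixed. Large $\nu$ are excluded because $\Phi$ is concave in $\nu$ and its limit tends to $-\infty$ as $\nu\to\infty$. Finally $\partial_\nu\Phi\ge-(\nu+\mu)/2h$, so omitting a strip $\Delta<\nu<\Delta+\eta$ changes the maximum by $O(\eta)$ uniformly. In the limit the maximum runs over $\nu\ge\Delta$.

The derivatives of $W$ are $\partial_\nu W=N$ and $\partial_\Delta W=-\Delta J$, where now
\begin{align}
N=\int_k\left(\xi_kC_k-\frac12\right),\qquad J=\frac1g+\int_k\left(C_k-\frac1{2\epsilon_k}\right).
\end{align}
Both are continuous up to $\nu=\Delta>0$. At $\Delta=0$, $J$ decreases from $+\infty$ to $-\infty$ as $\nu$ increases. We denote its zero by $\nu_p$.

The density of a minimizer obeys
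\begin{align}\label{mu}
\mu=2hn-\nu .
\end{align}
Maximization over $\nu$ gives $n\ge N$, with equality if $\nu>\Delta$. Taking $\nu-\Delta\ge0$ as the variable of maximization, we find $\phi'(\Delta)=-\Delta J-(n-N)$. A minimum at $\Delta>0$ thus has $n=N-\Delta J$. A minimum at $\Delta=0$ needs $\nu\ge\nu_p$, since otherwise $J>0$ and $\phi'<0$ for small $\Delta$. Every minimizer therefore lies on one of three branches,
\begin{align}\label{branches}
\begin{array}{llll}
\text{normal:}&\Delta=0,&\nu\ge\nu_p,&n=N;\\
\text{molecular BEC:}\quad&0<\Delta<\nu,\quad&J=0,\quad&n=N;\\
\text{gapless:}&\Delta=\nu,&J\le0,&n=N-\nu J.
\end{array}
\end{align}
These equations do not contain $h$. The second line gives the gap and density equations of Ref.~\cite{YuYin}, with $\nu=-\mu'$. On the third line the excess density $-\nu J$ occupies modes with $k\to0$, as in earlier pair theories \cite{Evans69,Pule07}. This branch is a limit of states with $\langle\psi\rangle=0$, and differs from the mixture of Sec.~III.

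\subsection{Equation of state and binding energy}

The equations simplify in terms of $\nu$ and the atomic gap $E=\sqrt{\nu^2-\Delta^2}$, which are the independent variables in this subsection and the next. Then $E_k^2=\epsilon_k^2+2\nu\epsilon_k+E^2$ and $C_k=T\sum_j1/D_j$, where
$$D_j=k^4+2\nu k^2+R_j^2,\qquad R_j=\sqrt{E^2+\omega_j^2}.$$
With $p_j=\sqrt{2(\nu+R_j)}$, elementary integration gives
\begin{align}\label{ints}
\int_k\frac1{D_j}=\frac1{4\pi p_j},\qquad\int_k\frac1{\epsilon_kD_j}=\frac1{4\pi R_jp_j}.
\end{align}
Write $1/2\epsilon_k=\int({\rm d}\omega/2\pi)(\omega^2+\epsilon_k^2)^{-1}$, and cut off this integral and the sum over $j$ at $\omega_M$. The difference of the two tails has a momentum integral of order $\omega_M^{-1/2}$. Hence
\begin{align}\label{sigma}
\sigma\equiv4\pi J-\frac1{2a_s}=\lim_{M\to\infty}\Bigg[T\sum_{|j|\le M}\frac1{p_j}-\frac{\sqrt{2\omega_M}}\pi\Bigg].
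\end{align}
We introduce the convergent positive sums
\begin{align}
A_1=T\sum_j\frac1{p_j^3},\qquad A_2=T\sum_j\frac1{R_jp_j},\qquad A_3=T\sum_j\frac1{R_jp_j^3},
\end{align}
the last two for $E>0$. Differentiation of Eq.~(\ref{sigma}) gives
\begin{align}\label{dJ}
\partial_\nu J=-\frac{A_1}{4\pi},\qquad\partial_EJ=-\frac{EA_3}{4\pi}.
\end{align}
For the density we use $\partial_\nu(\xi C)=\partial_\epsilon(\epsilon C-\frac12)$ and $\partial_E(\xi C)=E\,\partial_\epsilon C$. The density of states is proportional to $\sqrt\epsilon$, so integration by parts replaces $\partial_\epsilon$ by $-1/2\epsilon$, with no boundary terms. This yields
\begin{align}\label{dN}
\partial_\nu N=\frac1{2g}-\frac J2,\qquad\partial_EN=-\frac{EA_2}{8\pi}.
\end{align}

The function $J$ decreases in both variables, vanishes at $\nu=E=\nu_p$, and tends to $-\infty$ as $\nu\to\infty$. The molecular branch is therefore a single curve. Along it $E$ falls from $\nu_p$ to $0$ while $\nu$ rises from $\nu_p$ to a finite value $\nu_c$, with ${\rm d}\nu/{\rm d}E=-EA_3/A_1$. The gapless branch continues it for $\nu\ge\nu_c$.

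Define a length $a_{\rm eff}$ by $1/a_{\rm eff}=16\pi\,{\rm d}n/{\rm d}\nu$ along these branches. Equations (\ref{branches}), (\ref{dJ}) and (\ref{dN}) give
\begin{align}\label{aeff}
\frac1{a_{\rm eff}}=\frac1{a_s}+\begin{cases}2A_1A_2/A_3&\text{(molecular BEC)},\\ 2p_0^2A_1-24\pi J&\text{(gapless)}.\end{cases}
\end{align}
Since $p_j\ge p_0$, we have $A_2\ge p_0^2A_3$. On both branches, therefore,
\begin{align}\label{common}
\frac1{a_{\rm eff}}\ge\frac1{a_s}+2p_0^2A_1-24\pi J,\qquad J\le0 .
\end{align}

For $j\ge1$ we have $1/p_j<(2\omega_j)^{-1/2}$. Comparison with the integral of this decreasing function gives $2T\sum_{j=1}^M1/p_j<\sqrt{2\omega_M}/\pi$. Thus
\begin{align}
\sigma\le T/p_0<p_0^2A_1 .
\end{align}
Inserting this in Eq.~(\ref{common}), we obtain $1/a_{\rm eff}>-16\pi J\ge0$ for either sign of $a_s$.

The density thus increases strictly along both paired branches. On the gapless branch $n/\nu\ge-J\to\infty$, and the normal branch covers the remaining small densities. Consequently {\it Eq.~(\ref{branches}) has exactly one solution for each $n$, $T$ and $a_s$.} It is normal up to a density $n_p(T)$, a molecular BEC up to a larger density $n_c(T)$, and gapless beyond.

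It also follows that the binding energy $E_b=2E$ decreases strictly with density, from $2\nu_p$ to zero. For $a_s>0$ it increases strictly with temperature at fixed density. Indeed, raising $T$ increases $N$ and $J$. At fixed $E$ the gap equation then raises $\nu$, which increases $N$ further by Eq.~(\ref{dN}). To restore the density, $E$ must grow.

\subsection{Mechanical stability}

By Eq.~(\ref{mu}), the compressibility of both paired branches is determined by
\begin{align}\label{comp}
\left(\frac{\partial\mu}{\partial n}\right)_T=2h-16\pi a_{\rm eff}.
\end{align}
This formula holds for the uniform solutions with any real $h$. Since $a_{\rm eff}>0$, pairing always acts as an attraction. For $h=g<0$ we obtain $\partial\mu/\partial n<2g<0$ at every temperature, which proves the collapse found numerically in Ref.~\cite{YuYin}. For $h=0$ the paired branches are unstable on both sides of the resonance, in line with the negative molecular scattering length of Ref.~\cite{Koetsier09}.

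For $a_s>0$ we need an upper bound on the attraction. From $R_j\le E+|\omega_j|$ we have $p_j^2\le p_0^2+2|\omega_j|$. Hence $1/p_j+p_0^2/p_j^3\ge\chi(|\omega_j|)$, where
$$\chi(\omega)=(p_0^2+2\omega)^{-1/2}+p_0^2\,(p_0^2+2\omega)^{-3/2}.$$
This function is positive and strictly convex, so the trapezoidal rule overestimates its integral,
\begin{align}
T\sum_{|j|\le M}\chi(|\omega_j|)>\frac1\pi\int_0^{\omega_M}\chi\,{\rm d}\omega=\frac{2\omega_M}{\pi\sqrt{p_0^2+2\omega_M}}=\frac{\sqrt{2\omega_M}}\pi+o(1).
\end{align}
The excess from the first interval does not depend on $M$. Letting $M\to\infty$ gives $\sigma+p_0^2A_1>0$. Equation (\ref{common}) then yields $1/a_{\rm eff}>2/a_s-32\pi J\ge2/a_s$, that is,
\begin{align}\label{half}
0<a_{\rm eff}<\frac{a_s}2\qquad(a_s>0).
\end{align}
In particular, {\it for $h=g>0$, at every $T>0$ and every density above $n_p$,}
\begin{align}\label{bounds}
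g<\left(\frac{\partial\mu}{\partial n}\right)_T<2g .
\end{align}

Neither constant can be improved. If $a_s\to\infty$ at fixed $T$ and fixed small $E$, then $\nu$ tends to its value at resonance and $a_{\rm eff}$ stays finite. The ratio of $\partial\mu/\partial n$ to $2g$ then tends to one.

For the lower constant, take $n=n_c$, where $E=J=0$, and let $T\to0$. The sums become integrals, with $\sigma\to-p_0/\pi$ and $A_1\to1/\pi p_0$. The gap equation gives $p_0\to\pi/2a_s$, and Eq.~(\ref{aeff}) gives
\begin{align}\label{sharp}
a_{\rm eff}(n_c)\to a_s/2\qquad(T\to0).
\end{align}
In the same limit $n_c\to p_0^3/24\pi^2$. Thus $n_ca_s^3\to\pi/192\simeq0.0164$, which is the endpoint found in Ref.~\cite{Yin08}.

\subsection{Equilibrium phase diagram}

Let $f(n)=W-\nu n$ along the branches (\ref{branches}). On each of them ${\rm d}W=n\,{\rm d}\nu$, so $f'(n)=-\nu$. Consider $G(n)=f(n)+hn^2-\mu n$. Its slope tends to $-\infty$ as $n\to0$ and to $+\infty$ as $n\to\infty$, so its minimum lies at a stationary point.

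The stationary points are the solutions of Eq.~(\ref{mu}). At each of them $\nu$ maximizes $\Phi$, and $G=W-(\nu+\mu)^2/4h=\phi(\Delta)$. The minimizers of $\phi$ are among them. Therefore, for all $h>0$, $T>0$, $\mu$ and $a_s$,
\begin{align}\label{Maxwell}
\lim_{b\to0}\lim_{V\to\infty}\frac1V\min_{\rho,\Delta}\mathcal F=\min_{n>0}\left[f(n)+hn^2-\mu n\right].
\end{align}
The unrestricted phase diagram is thus exactly the Maxwell construction for $f(n)+hn^2$. At fixed mean density two uniform phases may coexist, but no modulated state has a lower free energy per volume.

Let $a_s>0$ and $h\ge g/2$. By Eqs.~(\ref{comp}) and (\ref{half}), $\mu(n)$ increases strictly on the paired branches. On the normal branch $\nu$ decreases with $n$, so $\partial\mu/\partial n>2h$. Hence $G$ is strictly convex, and {\it every solution of Eq.~(\ref{branches}) is the global minimum at its chemical potential.} Both transitions are continuous. The compressibility jumps at $n_p$. It is continuous at $n_c$, because the $j=0$ terms give $A_2/A_3\to p_0^2$ as $E\to0$. In particular, the pairing theory has a stable continuation beyond the point where the atomic gap closes.

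If instead $0<h<g/2$, Eq.~(\ref{sharp}) shows that $\partial\mu/\partial n<0$ on both sides of $n_c$ at low temperatures. A first-order transition then preempts the closing of the gap. So {\it $h\ge g/2$ is necessary and sufficient for the whole molecular-BEC branch to be stable at all temperatures.}

\section{Instability of the coherent atom-molecule mixture}

The mixture of Refs.~\cite{Yin08,YuYin} has $\psi=\psi_0+\delta\psi$ with $\psi_0\ne0$ and $h=g>0$. A coherent field has no exchange energy with itself, so $gn^2$ is replaced by $g(n^2-|\psi_0|^4)$. Let $\rho$ now be the state of $\delta\psi$, with $\langle\delta\psi\rangle=0$ and density $\delta n$. The grand potential is $\mathcal F_m=\mathcal F[\rho,\Delta]+\mathcal Q$, where
\begin{align}\label{Q}
\mathcal Q=\int\left[|\nabla\psi_0|^2+(2g\,\delta n-\mu)|\psi_0|^2+{\rm Re}(\Delta^*\psi_0^2)\right].
\end{align}
For uniform fields in the zero-range limit, its stationarity conditions are
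\begin{align}
\nu=2g(\delta n+|\psi_0|^2)-\mu,\qquad \Delta J=\psi_0^2,\qquad\mu=2g\,\delta n+\Delta\,\psi_0^*/\psi_0,
\end{align}
with $\delta n=N$. These are the mixture equations of Ref.~\cite{YuYin}, where our $\Delta$ is written as $\Delta+g\psi_0^2$.

Consider any stationary point with $\psi_0\neq0$, uniform or not. Since $\mathcal Q$ is quadratic in $\psi_0$, stationarity implies $\mathcal Q=0$. The replacement $\psi_0\to\sqrt{1+s}\,\psi_0$ therefore leaves $\mathcal F_m$ unchanged. After this replacement, however, the derivative with respect to $\Delta^*$ is $s\psi_0^2/2\neq0$, so a small change of $\Delta$ lowers $\mathcal F_m$. Since $s$ is arbitrarily small, {\it no coherent mixture is a local minimum, at any temperature.} The argument holds for every $b$ and $V$, and for uniform states it applies directly in the zero-range limit.

This also settles the reentrant region of Ref.~\cite{YuYin}. Choose the phase so that $\psi_0^2=-n_0$ and $\Delta$ is real. For uniform states,
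\begin{align}\label{Fm}
\frac{\mathcal F_m}V=\max_\nu\,[W-\nu\,\delta n]+g\,\delta n^2-\mu\,\delta n+n_0(2g\,\delta n-\mu-\Delta).
\end{align}
This function of $(\delta n,\Delta,n_0)$ is smooth at the mixture solutions, which have $E>0$. Its Hessian has a vanishing $n_0n_0$ entry and a nonzero $n_0\Delta$ entry, so it has a negative direction.

Decompose that direction into a displacement ${\rm d}n$ along the solution branch and a displacement at fixed total density. Differentiating the stationarity conditions along the branch shows that the Hessian has no cross term between the two, and that the first contributes $(\partial\mu/\partial n)\,{\rm d}n^2$. Hence a mixture either has negative compressibility or is already unstable at fixed density.

In fact $\mathcal F_m$ has no minimum at all. Fix $\Delta>|\mu|$, and take $\nu$ so large that $2gN<\mu+\Delta$. With $\delta n=N$, Eq.~(\ref{Fm}) tends to $-\infty$ as $n_0\to\infty$.

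On the other hand, $\mathcal Q\ge0$ whenever $2g\,\delta n_x-\mu\ge|\Delta_x|$ at every site. All such configurations have $\mathcal F_m\ge\min\mathcal F$. The molecular BEC attains this value and satisfies the condition strictly, since $\nu>\Delta$. It is therefore metastable when coherent atomic fields are admitted. Any state below it must contain such a field and must violate this condition somewhere.

\section{Discussion and conclusion}

Our results are exact within the mean-field functional, and they do not establish molecular BEC for the full many-body Hamiltonian. Thermal molecules are absent from Eq.~(\ref{F}), and including them lowers the condensation temperature considerably \cite{Koetsier09}. Efimov states and inelastic losses are absent as well. The choice $h=g$ is also an assumption of the theory, because a Hartree-Fock term carrying the bare coupling would vanish in the zero-range limit. Equations (\ref{comp}) and (\ref{half}) show how much depends on that choice. Half of the usual repulsion stabilizes the entire molecular phase, whereas without repulsion none of it is stable.

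In conclusion, the pairing theory of a resonant Bose gas does not break translation symmetry at any positive temperature. For a wide resonance its unrestricted minimum is given by a Maxwell construction for an explicit equation of state. With $a_s>0$ and the usual Hartree-Fock energy, the molecular BEC is the global minimum among paired states wherever it exists, and $g<\partial\mu/\partial n<2g$ with optimal constants. It can lower its grand potential only by forming a coherent atomic condensate, and no state containing such a condensate is locally stable.

\end{document}
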